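\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks[2]

\begin{document}

\title{\Large Deterministic Random Walks on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Propp machine replaces the coin flips of a random walk by a rotor at each vertex. On $\Z^d$ it matches the expected number of chips on every vertex up to a constant (Cooper and Spencer, 2006). On regular trees its error is unbounded (Cooper, Doerr, Friedrich and Spencer, 2010).

We show that constant error is attainable on \emph{every} graph of bounded degree. A rotor of order three, which is a finite automaton that sees only its own chips, stays within $O(\Delta^2)$ of the random walk at all vertices and all times, where $\Delta$ is the maximum degree. For lazy walks the bound is $O(\Delta)$. The machine needs either a constant initial supply of chips at each vertex or the right to use negative chips. Without either, a variant of it still never exceeds the expected number by more than $O(\Delta^2)$.

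We also show that this proviso cannot be dropped. For \emph{every} deterministic rule that routes chips according to the local chip counts, with unlimited memory, the $k$-regular tree ($k\ge3$) has a port numbering and an initial configuration such that some vertex receives no chip during $T$ steps, while the random walk puts $\Omega(\sqrt{kT})$ chips on it at time $T$ in expectation.
\end{abstract}

\section{Introduction}

In the rotor-router model of Priezzhev et al.~\cite{PDDK}, also known as the Propp machine, each vertex of a graph deals out its chips to its neighbors in cyclic order. A vertex needs no randomness, little memory, and no information besides the number of chips it holds. One wants to know how closely such a device can follow the random walk. The usual measure is the \emph{single vertex discrepancy}: the number of chips on a vertex minus the number that independent random walks would put there in expectation.

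Cooper and Spencer~\cite{CS} proved that on $\Z^d$ this discrepancy is bounded in terms of $d$ alone, provided that all chips start in one class of the bipartition. The constants for $d=1,2$ were studied in~\cite{CDST,DF}. Cooper, Doerr, Friedrich and Spencer~\cite{CDFS} then found that on regular trees the discrepancy after $T$ steps can be of order $\sqrt T$. They asked which graphs admit a constant bound.

Later work dealt mostly with finite graphs. Constant bounds are known for tori~\cite{FGS,AB}. The general bounds depend on the number of vertices, the spectral gap or the mixing time \cite{RSW,KKM,SYKY,SYKY2,BKKMU}. Akbari, Berenbrink and Sauerwald~\cite{ABS} obtain an error of $O(\Delta)$ on all graphs of maximum degree $\Delta$, given a sufficient initial load on each vertex. In their algorithm, however, the vertices exchange messages in order to compute the exact fractional process, which they then imitate with chips. This leaves open whether a device as frugal as a rotor can achieve constant error on all graphs.

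We answer this question for all graphs of bounded degree. The answer depends on whether vertices may run out of chips.

Our positive result concerns a rotor in which the number of chips prescribes the third difference of the rotor position, rather than the first. If negative chips are allowed, its discrepancy at a vertex $x$ is at most
\[
   (36\Delta+48)\deg(x)
\]
on every graph, for all initial chips and rotor positions, and at all times (Theorem~\ref{thm:main}). No parity condition is needed. For lazy walks the bound is $O(\deg(x))$, and there is a version for Markov chains that need not be reversible (Theorem~\ref{thm:markov}). A small modification avoids negative chips altogether (Theorem~\ref{thm:guard}). The modified machine obeys the same bound if each vertex starts with enough chips, namely $O(\Delta^2)$. From an arbitrary start, its \emph{excess} over the random walk is still bounded. On finite graphs of bounded degree its total error is therefore linear in the number of vertices, whatever the mixing time. Rotors of order two do not suffice, and the dependence on $\Delta$ is optimal (Section~\ref{sec:sharp}).

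Our negative result is that, from an arbitrary start, no rule can bound the \emph{deficit}. Let each vertex of a $k$-regular graph of large girth run any deterministic program on the sequence of its own chip counts. Then the ports can be numbered and the chips placed so that some vertex stays empty for $T$ steps, although $\Omega(\sqrt{kT})$ chips are expected there at time $T$ (Theorem~\ref{thm:div}). Thus the growth rate found in~\cite{CDFS} for the Propp machine is a lower bound for all such machines. Their proof relies on controlling chip numbers modulo $k$, which says nothing about a general program. We instead pack piles of many different sizes so that their chips never meet.

Two ingredients of the positive result are classical. Summing a signal $m$ times, rounding, and taking $m$ differences is the principle of higher-order sigma-delta quantization~\cite{CWG,DD}. Related error feedback has been used to reduce quantization noise in graph filters~\cite{Zheng}. The $O(n^{-1/2})$ bound on the difference of consecutive powers of a lazy contraction goes back to Foguel and Weiss~\cite{FW}; see the survey~\cite{Leka}. It holds on every graph, and its cube is summable. This is why order three is enough.

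\section{Preliminaries}\label{sec:prelim}

We work with a finite or countable directed multigraph $G$ on a vertex set $V$. Loops are allowed. Each vertex $x$ has $d(x)$ incoming and $d(x)$ outgoing arcs, where $1\le d(x)<\infty$. An undirected graph is included by replacing each edge with two opposite arcs. Let $P(x,y)$ be the number of arcs from $x$ to $y$ divided by $d(x)$. We treat functions on $V$ as row vectors, so that $dP=d$.

For the upper bounds we fix a number $0<\alpha<1$ with
\begin{equation}\label{eq:alpha}
   P^2(x,x)\ge\alpha\quad\text{for all $x\in V$},\qquad\text{and put}\qquad K:=48+36/\alpha .
\end{equation}
For an undirected graph with degrees at most $\Delta$, where $\Delta\ge2$, we may take $\alpha=1/\Delta$. For a \emph{lazy} walk, that is, one with $P(x,x)\ge1/2$ for all $x$, we may take $\alpha=1/4$ and $K=192$, with no condition on the degrees.

As in~\cite{CDFS}, $f(x,t)$ denotes the number of chips on $x$ at time $t$ in the machine under discussion. We compare it with the \emph{linear machine} $E(\cdot,t):=f(\cdot,0)P^t$, which gives the expected numbers of chips for the random walk. Round $t$ leads from time $t$ to time $t+1$.

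A vertex $x$ sends chips through \emph{ports} $0,\dots,d(x)-1$. A \emph{wiring} specifies, for each vertex, a bijection between its ports and its outgoing arcs. A \emph{router} at $x$ is any map that assigns to the history $f(x,0),\dots,f(x,t)$ a non-negative integer for each port, with sum at most $f(x,t)$. These are the numbers of chips sent in round $t$. Chips that are not sent stay at $x$. The Propp machine uses the router that serves the ports cyclically. Choosing its rotor sequences and initial directions amounts to choosing a wiring.

We next write the Propp machine in a form that can be generalized. Consider a vertex with $d$ ports. For $r\in\Z$ with residue $\bar r\in\{0,\dots,d-1\}$ modulo $d$, let
\[
   \sigma_j(r):=\one_{\{j<\bar r\}}-\bar r/d\qquad(0\le j<d).
\]
Then $\sigma_j(0)=0$, and for all $r,r'$,
\begin{equation}\label{eq:sigma}
   \sum_j\sigma_j(r)=0,\qquad \sigma_j(r)+r/d\in\Z,\qquad |\sigma_j(r)-\sigma_j(r')|<1 .
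\end{equation}
The last inequality holds because $-j/d\le\sigma_j(r)\le1-(j+1)/d$. A rotor that points to port $r$ and deals out $n$ chips sends exactly $n/d+\sigma_j(r+n)-\sigma_j(r)$ of them through port $j$.

For a function $a$ of time, write
\[
   \partial a(t):=a(t)-a(t-2).
\]
In the \emph{machine of order $m$}, each vertex has a rotor position $r(x,t)\in\Z/d(x)\Z$. The positions for $-2m\le t<0$ are arbitrary. In round $t\ge0$, the vertex $x$ chooses the unique $r(x,t)$ with
\begin{equation}\label{eq:rotor}
   \partial^m r(x,t)\equiv f(x,t)\pmod{d(x)} .
\end{equation}
For the arc $e$ wired to port $j$ of $x$, put $s(e,t):=\sigma_j(r(x,t))$. Along this arc $x$ sends
\begin{equation}\label{eq:flow}
   F(e,t):=\frac{f(x,t)}{d(x)}+\partial^m s(e,t)
\end{equation}
chips. Finally, $f(y,t+1)$ is the sum of $F(e,t)$ over the arcs $e$ entering $y$.

By \eqref{eq:sigma} and \eqref{eq:rotor}, the numbers $F(e,t)$ are integers, and those leaving $x$ add up to $f(x,t)$. The positive coefficients of $\partial^m$ have sum $2^{m-1}$ and the negative ones have sum $-2^{m-1}$. Hence
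\begin{equation}\label{eq:small}
   |\partial^m s(e,t)|<2^{m-1}.
\end{equation}
A vertex has to remember only its last $2m$ rotor positions. For $m=1$ it runs one ordinary rotor in even rounds and another in odd rounds. On a bipartite graph with all chips starting in one class, this is the Propp machine.

For $m\ge2$, the number $F(e,t)$ can be negative when $f(x,t)$ is small. In Section~\ref{sec:const} we let $f$ and $F$ take arbitrary integer values. We remove the negative chips in Section~\ref{sec:guard}.

\section{Smoothing in Time}\label{sec:smooth}

In this section $P$ is any stochastic matrix satisfying \eqref{eq:alpha}, and $\pi$ is a positive function with $\pi P=\pi$. We use the norm
\[
   \|g\|:=\sup_{x\in V}|g(x)|/\pi(x).
\]
Every non-negative matrix $Q$ with $\pi Q=\pi$ satisfies $\|gQ\|\le\|g\|$. We first prove the classical estimate mentioned in the introduction, in the form we need.

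\begin{lem}\label{lem:smooth}
Let $m\ge1$, $u\ge0$ and $n=\lfloor u/(2m)\rfloor$. Then
\[
   \|gP^u(P^2-I)^m\|\le\min\bigl\{2,\ (\alpha(n+1))^{-1/2}\bigr\}^m\,\|g\| .
\]
\end{lem}

\begin{proof}
Put $\beta=1-\alpha$ and write $P^2=\alpha I+\beta Q$. Then $Q$ is non-negative and $\pi Q=\pi$. Let $b_n(i)=\binom ni\beta^i\alpha^{n-i}$. We have
\begin{align*}
   P^{2n}(P^2-I)&=\sum_{i=0}^{n+1}\beta\bigl(b_n(i-1)-b_n(i)\bigr)Q^i\\
   &=\sum_{i=0}^{n+1}b_{n+1}(i)\,\frac{i-\beta(n+1)}{\alpha(n+1)}\,Q^i .
\end{align*}
The distribution $b_{n+1}$ has mean $\beta(n+1)$ and variance $\alpha\beta(n+1)$. By the Cauchy--Schwarz inequality, the operator $P^{2n}(P^2-I)$ has norm at most $(\alpha(n+1))^{-1/2}$. Its norm is also at most $2$. Now take its $m$-th power and multiply by the contraction $P^{u-2mn}$.
\end{proof}

The next theorem bounds the effect of any perturbation of the linear machine that is an $m$-th difference in time.

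\begin{thm}\label{thm:linear}
Let $\|g(t)\|\le1$ for all $t\ge-2m$. Define $h(0)=0$ and
\begin{equation}\label{eq:h}
   h(t+1)=h(t)P+\partial^m g(t)\qquad(t\ge0).
\end{equation}
Then
\[
   \|h(T)\|\le m2^{m+1}+2m\sum_{n=1}^{T}\min\bigl\{2,(\alpha n)^{-1/2}\bigr\}^m .
\]
In particular, if $m=3$ then $\|h(T)\|\le K$ for all $T$.
\end{thm}

\begin{proof}
Solving the recursion gives
\[
   h(T)=\sum_{t=0}^{T-1}\sum_{j=0}^m(-1)^j\binom mj\,g(t-2j)\,P^{T-1-t}.
\]
Group the terms according to $p=t-2j$. For fixed $j$, at most $2j$ values of $t$ give $p<0$, and at most $2(m-j)$ values give $p>T-1-2m$. These terms have total norm at most $2m\cdot2^m$.

For $0\le p\le T-1-2m$ all values of $j$ occur, and the corresponding terms add up to
\[
   g(p)\,P^{T-1-2m-p}\,(P^2-I)^m .
\]
Apply Lemma~\ref{lem:smooth} with $u=T-1-2m-p$. Each value of $\lfloor u/(2m)\rfloor$ occurs at most $2m$ times, which proves the first claim. For $m=3$ the bound is at most
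\[
   48+6\int_0^\infty\min\{8,(\alpha\xi)^{-3/2}\}\,d\xi=48+36/\alpha .\qedhere
\]
\end{proof}

\section{Constant Discrepancy on All Graphs}\label{sec:const}

We can now bound the discrepancy without using the geometry of the graph.

\begin{thm}\label{thm:main}
For every wiring and all initial chips and rotor positions, the machine of order three satisfies
\[
   |f(x,T)-E(x,T)|\le K\,d(x)\qquad\text{for all $x\in V$ and $T\ge0$.}
\]
In particular, the discrepancy is at most $(36\Delta+48)\,d(x)$ on every undirected graph with degrees at most $\Delta$, and at most $192\,d(x)$ for every lazy walk.
\end{thm}

\begin{proof}
Take $\pi=d$ and
\begin{equation}\label{eq:g}
   g(y,t):=\sum_{e\text{ entering }y}s(e,t).
\end{equation}
The sum has $d(y)$ terms, each less than $1$ in absolute value. Hence $\|g(t)\|\le1$. Summing \eqref{eq:flow} over the arcs entering $y$ shows that $h=f-E$ satisfies \eqref{eq:h}, so Theorem~\ref{thm:linear} applies.
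\end{proof}

One more order also controls sums over time. For comparison, already on $\Z$ the error of the Propp machine summed over $T$ steps can be of order $\sqrt T$~\cite{CDST}.

\begin{thm}\label{thm:four}
Start the machine of order four with all rotor positions equal to $0$. Then for every $T\ge0$, every vertex $x$ and every arc $e$ leaving $x$,
\[
   \Bigl|\sum_{t=0}^T\bigl(f(x,t)-E(x,t)\bigr)\Bigr|\le2K\,d(x),\qquad
   \Bigl|\sum_{t=0}^T\Bigl(F(e,t)-\frac{E(x,t)}{d(x)}\Bigr)\Bigr|\le2K+8 .
\]
\end{thm}

\begin{proof}
Define $g$ by \eqref{eq:g}, and let $h$ solve \eqref{eq:h} with $m=3$. Set $s$, $g$ and $h$ equal to zero at all negative times. Then \eqref{eq:h} holds for all $t\in\Z$. Applying $\partial$ shows that $\partial h$ solves \eqref{eq:h} with $m=4$, so $f-E=\partial h$. The first sum therefore telescopes to $h(x,T)+h(x,T-1)$, and Theorem~\ref{thm:linear} bounds it. By \eqref{eq:flow}, the second sum equals the first divided by $d(x)$, plus $\partial^3s(e,T)+\partial^3s(e,T-1)$. Now use \eqref{eq:small}.
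\end{proof}

The construction extends to arbitrary transition probabilities. Let $P$ be an irreducible Markov chain on a finite set, with stationary distribution $\pi$. List the successors of a state $x$ as $y_1,\dots,y_d$, and put $c_j=\sum_{i\le j}P(x,y_i)$. Define integers $r(x,t)$ by $\partial^3r(x,t)=f(x,t)$, and let $x$ send
\[
   \partial^3\bigl(\lfloor c_j\,r(x,t)\rfloor-\lfloor c_{j-1}\,r(x,t)\rfloor\bigr)
\]
chips to $y_j$. These integers add up to $f(x,t)$. If the $c_j$ are rational, it suffices to store $r$ modulo a common denominator.

\begin{thm}\label{thm:markov}
If $P$ satisfies \eqref{eq:alpha} and has at most $\Delta$ non-zero entries in each column, then this machine satisfies $|f(x,T)-E(x,T)|\le K\Delta\,\pi(x)/\pi_{\min}$ for all $x$ and $T$.
\end{thm}

\begin{proof}
For the transition $e=(x,y_j)$ put $s(e,t)=\lfloor c_jr\rfloor-\lfloor c_{j-1}r\rfloor-rP(x,y_j)$, where $r=r(x,t)$. Then $|s(e,t)|<1$, and $x$ sends $f(x,t)P(x,y_j)+\partial^3s(e,t)$ chips to $y_j$. Hence $f-E$ satisfies \eqref{eq:h} with $g$ as in \eqref{eq:g}, and $\|g(t)\|\le\Delta/\pi_{\min}$. Apply Theorem~\ref{thm:linear} after rescaling.
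\end{proof}

The corresponding bound of Shiraga et al.~\cite{SYKY}, for reversible chains and a first-order router without negative chips, has six times the mixing time in place of $K$.

\section{Avoiding Negative Chips}\label{sec:guard}

We return to the graphs of Section~\ref{sec:prelim}. Call a pair $(x,t)$ \emph{low} if $f(x,t)<4d(x)$. The \emph{guarded machine} always updates its rotors by \eqref{eq:rotor} with $m=3$. If $(x,t)$ is not low, then $x$ sends its chips according to \eqref{eq:flow}. By \eqref{eq:small}, all amounts are then non-negative. If $(x,t)$ is low, then $x$ deals out its chips cyclically starting from port $0$, so that each arc gets between $0$ and $4$ chips.

This is a router in the sense of Section~\ref{sec:prelim}, and its memory still consists of six rotor positions. The errors made at low pairs are no longer third differences. We control them by a maximum principle.

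\begin{thm}\label{thm:guard}
For every wiring, all initial rotor positions and all $f(\cdot,0)\ge0$, the guarded machine has the following properties at all times $T$.
\begin{enumerate}
\item[(a)] For every vertex $x$, we have $f(x,T)\le E(x,T)+(2K+8)\,d(x)$.
\item[(b)] If $G$ is finite and has $M$ arcs, then $\sum_x|f(x,T)-E(x,T)|\le(4K+16)M$.
\item[(c)] If $f(y,0)\ge(K+4)\,d(y)$ for all $y$ with $P^T(y,x)>0$, then
\[
   |f(x,T)-E(x,T)|\le K\,d(x).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Define $g$ by \eqref{eq:g} from the rotor positions of the guarded machine, and let $h$ solve \eqref{eq:h} with $m=3$. By Theorem~\ref{thm:linear}, $|h(x,t)|\le Kd(x)$. Let $E^*$ be the linear machine in which all mass at low pairs is discarded:
\[
   E^*(\cdot,0)=f(\cdot,0),\qquad
   E^*(y,t+1)=\sum_{x:\ (x,t)\text{ not low}}E^*(x,t)P(x,y).
\]
Clearly $0\le E^*\le E$. Put $w=f-E^*-h$, so that $w(\cdot,0)=0$. The value $w(y,t+1)$ is a sum of $d(y)$ terms, one for each arc $e$ entering $y$. If $e$ comes from $x$, its term is
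\[
   \begin{cases}
      w(x,t)/d(x)&\text{if $(x,t)$ is not low,}\\
      F(e,t)-h(x,t)/d(x)-\partial^3s(e,t)&\text{if $(x,t)$ is low.}
   \end{cases}
\]
In the second case the term is at most $4+K+4$ in absolute value. By induction, $|w(y,t)|\le(K+8)d(y)$ for all $y$ and $t$. Therefore
\[
   |f(x,T)-E^*(x,T)|\le(2K+8)\,d(x),
\]
which implies (a). On a finite graph $f(\cdot,T)$ and $E(\cdot,T)$ have the same total mass. The sum in (b) is then twice the sum of the positive parts of $f-E$, so (b) follows from (a).

For (c), let $U$ be the set of pairs $(x,t)$ such that $f(y,0)\ge(K+4)d(y)$ whenever $P^t(y,x)>0$. Since $dP=d$, we have $E(x,t)\ge(K+4)d(x)$ on $U$. We show by induction on $t$ that $f=E+h$ on $U$. This is clear for $t=0$. Let $(y,t+1)\in U$ and let $x$ have an arc to $y$. Then $(x,t)\in U$, and so $f(x,t)=E(x,t)+h(x,t)\ge4d(x)$. Thus $(x,t)$ is not low. Hence \eqref{eq:flow} holds on all arcs entering $y$, and $f(y,t+1)=E(y,t+1)+h(y,t+1)$.
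\end{proof}

For regular graphs of bounded degree, the bound in (b) is linear in $|V|$. This order is forced by integrality alone, as observed in~\cite{SYKY2}. The upper bounds given there grow with the mixing time.

\section{Divergence for All Routers}\label{sec:div}

One might hope that a better treatment of low pairs would make the initial supply in Theorem~\ref{thm:guard}(c) unnecessary. In this section we show that no router achieves this. Throughout, $k\ge3$ and $q:=k-1$.

\begin{thm}\label{thm:div}
Let $T\ge\max\{k,300\}$, and let $G$ be a finite $k$-regular graph of girth greater than $4T+1$. Give each vertex an arbitrary router, which may depend on the vertex, on $G$ and on $T$. Then there are a wiring, a vertex $o$, and an initial configuration of at most $Tk^T$ chips, all at the same distance from $o$, such that
\[
   f(o,t)=0\ \text{ for all $t\le T$}\qquad\text{and}\qquad E(o,T)\ge10^{-5}\sqrt{kT}.
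\]
\end{thm}

The plan is as follows. A single pile of about $q^\ell$ chips can be kept from advancing $\ell$ steps towards $o$. We place such piles on a sphere of radius $R$ around $o$, with density proportional to $q^{-\ell}$, for $\Omega(R)$ values of $\ell$. This gives $\Omega(R)$ chips per vertex of the sphere. The main point is to arrange that no two piles ever meet, so that each behaves as if it were alone.

We begin by choosing the radius. Let $W_t$ be the walk on $\Z$ that starts at $0$ and moves up with probability $q/k$ and down with probability $1/k$.

\begin{lem}\label{lem:radius}
There is an integer $R$ with $T/6+6\le R\le T$ such that, at time $T$, the random walk on $G$ is at distance $R$ from its starting point with probability at least $\frac1{20}\sqrt{k/T}$.
\end{lem}

\begin{proof}
Up to time $T$ the walk stays in a ball that is a tree. Its distance from the start can be coupled with $W$ so that the two agree until $W$ hits $-1$. With probability $1-1/q\ge1/2$, this never happens. The variable $W_T$ has mean $(1-2/k)T\ge T/3$ and variance at most $4T/k$. By Chebyshev's inequality, it is within $4\sqrt{T/k}$ of its mean with probability at least $3/4$. So the distance lies in this window with probability at least $1/4$.

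The window contains at most $4\sqrt{T/k}+1\le5\sqrt{T/k}$ integers of the parity of $T$. Let $R$ be the most likely of them. Then $T\ge R\ge T/3-4\sqrt{T/3}\ge T/6+6$, because $T\ge300$.
\end{proof}

Next we run the machine for $T$ rounds from a single pile of $N\ge1$ chips at a vertex $z$. The \emph{trace} $S$ of the pile is the set of vertices that hold a chip at some time $t\le T$. It is a subtree of the ball of radius $T$ around $z$, and it contains $z$. The run depends only on the wiring at the vertices of $S$. A \emph{tip} is a vertex of $S$ that has no neighbor in $S$ farther from $z$.

\begin{lem}\label{lem:tips}
For all $z$ and $N$ there is a wiring for which the trace has at most $N$ tips.
\end{lem}

\begin{proof}
We choose the wiring while the machine runs. When a vertex uses a port for the first time, we wire it to a still unassigned arc leading away from $z$. Only if no such arc is left do we wire it towards $z$. Ports that are never used are wired arbitrarily at the end.

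With this wiring, a vertex that sends any chip at all sends one away from $z$, and so it is not a tip. Thus a tip keeps every chip it gets. At time $T$ each tip holds at least one of the $N$ chips.
\end{proof}

Let $L=\{3,\dots,R-4\}$ and $N_\ell=\lfloor q^\ell/5\rfloor$ for $\ell\in L$. Note that $N_\ell\ge q^\ell/10$. For each $z\in V$ and $\ell\in L$, fix a wiring as in Lemma~\ref{lem:tips} for $N_\ell$ chips at $z$, and call the trace $S(z,\ell)$. For a vertex $v$ within distance $T$ of $z$, let $\Lambda(v)=\Lambda_{z,\ell}(v)$ be the number of tips $y$ such that $v$ lies on the shortest path from $z$ to $y$. Then $v\in S(z,\ell)$ if and only if $\Lambda(v)\ge1$.

Let $o$ be at distance $R$ from $z$, and let $z=a_0,a_1,\dots,a_R=o$ be the shortest path between them. We call $(z,\ell)$ \emph{good for $o$} if
\[
   \Lambda(a_j)\le4N_\ell\,q^{-j}\qquad\text{for }1\le j\le R .
\]

\begin{lem}\label{lem:good}
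There are a vertex $o$ and a set $L'\subseteq L$ with $|L'|\ge|L|/2$ such that, for every $\ell\in L'$, the pair $(z,\ell)$ is good for $o$ for at least half of the vertices $z$ at distance $R$ from $o$.
\end{lem}

\begin{proof}
Fix $(z,\ell)$. Call a vertex $v$ at distance $j(v)\in\{1,\dots,R\}$ from $z$ \emph{heavy} if $\Lambda(v)>4N_\ell q^{-j(v)}$. Consider the heavy vertices that are not preceded by another heavy vertex on the path from $z$. They count disjoint sets of tips, so they satisfy $\sum_v q^{-j(v)}\le1/4$. The fraction of the sphere of radius $R$ around $z$ that is reached through $v$ equals $1/(kq^{j(v)-1})\le q^{-j(v)}$. Hence $(z,\ell)$ is good for at least three quarters of the vertices of this sphere.

The graph is finite, and all its spheres of radius $R$ have the same size. By double counting, there is a vertex $o$ for which at most a quarter of the pairs $(z,\ell)$, with $z$ at distance $R$ from $o$ and $\ell\in L$, fail to be good. Markov's inequality gives the set $L'$.
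\end{proof}

Fix this vertex $o$. By the girth assumption, the ball of radius $2T$ around $o$ is a tree, which we root at $o$. It contains all traces $S(z,\ell)$ with $z$ at distance $R$ from $o$. Let $D(v)$ consist of $v$ and its descendants in this tree. For $0\le\ell<R$, let $V_\ell$ be the set of vertices at distance $R-\ell$ from $o$, so that
\[
   |V_\ell|=kq^{R-\ell-1}=q^{-\ell}\,|V_0| .
\]
A vertex of $V_\ell$ has $q^i$ descendants in $V_{\ell-i}$. The next lemma shows that a good trace obstructs only about the square root of this number.

\begin{lem}\label{lem:thin}
Let $z\in V_0$, and let $(z,\ell)$ be good for $o$. Then $S(z,\ell)\subseteq D(a_\ell)$. Moreover, for $1\le i\le\ell$, at most $2q^{i/2}$ vertices $v\in V_{\ell-i}$ satisfy $D(v)\cap S(z,\ell)\ne\emptyset$.
\end{lem}

\begin{proof}
Write $S=S(z,\ell)$. Since $4N_\ell<q^\ell$, we have $\Lambda(a_j)<q^{\ell-j}$ for $1\le j\le R$. In particular $a_\ell\notin S$. As $S$ is connected and contains $z$, it lies in $D(a_\ell)$.

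Put $j=\ell-\lceil i/2\rceil$. The set $D(a_j)$ contains $q^{\lfloor i/2\rfloor}\le q^{i/2}$ vertices of $V_{\ell-i}$. Let $v$ be any other vertex of $V_{\ell-i}$ such that $D(v)$ meets $S$. The path from $z$ to $v$ passes through $a_{j+1}$ and reaches $v$ from its parent. So $v\in S$, and by moving away from $z$ within $S$ we find a tip in $D(v)$. This tip is counted by $\Lambda(a_{j+1})$, and different vertices $v$ yield different tips. The number of such $v$ is therefore at most $\Lambda(a_{j+1})<q^{\lceil i/2\rceil-1}\le q^{i/2}$.
\end{proof}

We can now pack the piles, starting with the largest.

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Go through the numbers $\ell\in L'$ in decreasing order. At stage $\ell$ we select $\lfloor|V_\ell|/20\rfloor$ good pairs $(z,\ell)$ with $z\in V_0$, keeping all selected traces pairwise disjoint.

To see that this is possible, call $v\in V_\ell$ \emph{blocked} if $D(v)$ meets a trace selected at an earlier stage. By Lemma~\ref{lem:thin}, the number of blocked vertices is at most
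\[
   \sum_{i\ge1}\frac{q^{-i}|V_\ell|}{20}\cdot2q^{i/2}
   =\frac{|V_\ell|}{10(\sqrt q-1)}<\frac{|V_\ell|}4 .
\]
By Lemma~\ref{lem:good}, at least half of the vertices of $V_\ell$ have a descendant $z\in V_0$ such that $(z,\ell)$ is good. At least $|V_\ell|/4$ of these vertices are not blocked. We pick $\lfloor|V_\ell|/20\rfloor$ of them and select one good pair below each. By Lemma~\ref{lem:thin}, the new traces lie in the corresponding sets $D(v)$. So they are disjoint from each other and from all earlier traces, and they do not contain $o$.

For each selected pair $(z,\ell)$, put $N_\ell$ chips on $z$, and give the vertices of $S(z,\ell)$ the wiring fixed for this pair. Wire all other vertices arbitrarily. We claim that up to time $T$, each vertex of a selected trace holds the same number of chips as when its pile runs alone, and all other vertices are empty. Indeed, suppose this holds up to time $t<T$. Then each router on a trace sees the same history as in the separate run, so it sends the same chips along the same arcs, and these chips stay in the trace. Empty vertices send nothing. This proves the claim by induction. In particular $f(o,t)=0$ for all $t\le T$.

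It remains to count the chips. For $\ell\in L$ we have $|V_\ell|\ge kq^3\ge24$. So stage $\ell$ contributes at least
\[
   \frac{|V_\ell|}{40}\cdot\frac{q^\ell}{10}=\frac{|V_0|}{400}
\]
chips, and clearly at most $|V_0|$. Since $|L'|\ge(R-6)/2\ge T/12$, the total number $\kappa$ of chips satisfies $T|V_0|/4800\le\kappa\le Tk^T$. By Lemma~\ref{lem:radius} and symmetry, $P^T(z,o)\ge\sqrt{k/T}/(20|V_0|)$ for all $z\in V_0$. Hence
\[
   E(o,T)\ge\frac{T}{4800}\cdot\frac1{20}\sqrt{\frac kT}\ge10^{-5}\sqrt{kT}.\qedhere
\]
\end{proof}

On the infinite tree the wiring can even be chosen before the router.

\begin{cor}\label{cor:tree}
Wire the vertices of the infinite $k$-regular tree independently and uniformly at random. Almost surely, the wiring has the following property. For every router, used at all vertices, and every $T\ge\max\{k,300\}$, there are a vertex $o$ and an initial configuration as in Theorem~\ref{thm:div}.
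\end{cor}

\begin{proof}
Finite $k$-regular graphs of arbitrarily large girth exist~\cite{ES}. Apply Theorem~\ref{thm:div} to such a graph, with the given router at every vertex. The resulting run takes place in a ball of radius $2T$, which is isomorphic to a ball of the tree. It can be copied to any ball of the tree whose inner vertices are wired in the same way. There are only countably many ways to wire finite balls, and almost surely each of them occurs somewhere.
\end{proof}

Thus for fixed $k$, every router has worst-case discrepancy $\Omega(\sqrt{\log\kappa})$ on the tree among configurations of at most $\kappa$ chips in one class of the bipartition. The Propp machine achieves $O(\sqrt{\log\kappa})$~\cite{CDFS}, so in this sense it is optimal among all routers.

\section{Order and Degree}\label{sec:sharp}

Finally we show that the order three and the bound $O(\Delta^2)$ cannot be lowered. Both examples live on the infinite $k$-regular tree, $k\ge3$. We root it at $o$ and write $|x|$ for the distance from $o$ to $x$.

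\begin{thm}\label{thm:two}
For fixed $k$, the worst-case discrepancy of the machine of order two at time $T$ is $\Theta(\log T)$. The lower bound holds even if every vertex must start with an arbitrarily large supply of chips.
\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{thm:linear} with $m=2$. For the lower bound, let all initial rotor positions be $0$, and wire port $0$ of each $x\ne o$ towards $o$.

We first show that the positions $r(x,t)$ with $|x|\le T$ and $0\le t<T$ can be prescribed at will. This is the forcing argument of~\cite{CDST,CDFS}. By \eqref{eq:rotor} it suffices to prescribe $f(x,t)$ modulo $k$. Treat the pairs $(x,t)$ in order of increasing $t$, and for equal $t$ in order of increasing $|x|$. Choose a descendant $y$ of $x$ with $|y|=|x|+t$, and add $\varepsilon k^t$ initial chips at $y$, where $0\le\varepsilon<k$. By induction on $u\le t$, this changes $f(\cdot,u)$ by $\varepsilon k^tP^u(y,\cdot)$. For $u<t$ the change is divisible by $k$ and affects no rotor. At time $t$ it is $\varepsilon$ at $x$, and zero at all other $x'$ with $|x'|\le|x|$. So we can correct the residue at $(x,t)$ without disturbing earlier pairs. At the end we may add any multiple of $k^T$ chips to all vertices without changing the discrepancy.

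Let $\tau_j$ be the first time at which $W$ reaches $j$, and put $p_j(u)=\Pr(\tau_j=u)$ for $u\in\Z$. Let $|x|=j\ge1$, and let $x^-$ be the parent of $x$. It is shown in~\cite[Section~5]{CDFS} that for $u\ge1$,
\[
   P^{u-1}(x^-,o)-P^u(x,o)=k^{-u}\,q^{(u-j)/2+1}\,\frac ju\binom{u}{(u+j)/2},
\]
where both sides vanish unless $u\ge j$ and $u\equiv j\pmod2$. Summed over the $kq^{j-1}$ vertices with $|x|=j$, this gives $k\frac ju\Pr(W_u=j)$, which equals $k\,p_j(u)$ by the ballot theorem.

Prescribe $r(x,t)=\rho_{|x|}(t)\in\{0,1\}$, with $\rho_0=0$. Since $\sigma_i(1)=\one_{\{i=0\}}-1/k$, solving \eqref{eq:h} and summing by parts gives
\begin{align*}
   f(o,T)-E(o,T)&=k\sum_{j=1}^T\sum_{t=0}^{T-1}\partial^2\rho_j(t)\,p_j(T-t)\\
   &=k\sum_{j=1}^T\sum_{t=0}^{T-1}\rho_j(t)\,(\partial^2p_j)(T-t).
\end{align*}
Set $\rho_j(t)=1$ exactly if $j\le\sqrt T$ and $(\partial^2p_j)(T-t)>0$.

The time $\tau_j$ is a sum of $j$ independent copies of $\tau_1$, which has finite mean and a finite variance $v$. For $\theta=(j(1+v))^{-1/2}$ we therefore have $|\mathbb E\,e^{i\theta\tau_j}|\ge1-\theta^2jv/2\ge1/2$. Also $|1-e^{2i\theta}|=2\sin\theta\ge\theta$. As $\partial^2p_j$ has sum zero,
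\[
   \sum_u\bigl(\partial^2p_j(u)\bigr)_+=\frac12\sum_u|\partial^2p_j(u)|
   \ge\frac12\,|1-e^{2i\theta}|^2\,|\mathbb E\,e^{i\theta\tau_j}|\ge\frac1{4(1+v)j}.
\]
The terms with $u>T$ contribute at most $4\Pr(\tau_j>T-4)=O(j/T)$. Summing over $j\le\sqrt T$ gives a discrepancy of $\Omega(\log T)$.
\end{proof}

\begin{thm}\label{thm:degree}
Suppose that each router sends out all its chips in every round. Then for every $T\ge1$ there are a wiring and an initial configuration with
\[
   f(o,T)-E(o,T)\ge k(k-1)-(k-1)^2(1-1/k)^{T-1}.
\]
The same holds for the machine of any order with all initial rotor positions equal to $0$.
\end{thm}

\begin{proof}
Put $q^2$ chips on each vertex with $|x|=T$, and wire the vertices with $|x|>T$ arbitrarily. A vertex with $|x|=T-t$ sends nothing before round $t$, so we may postpone its wiring until then. If it holds at least $q^2=k(k-2)+1$ chips at time $t$, then it sends at least $q$ of them through some port. We wire that port towards $o$. By induction, every vertex with $|x|=T-t\ge1$ does hold at least $q^2$ chips at time $t$. Hence $f(o,T)\ge kq$, whereas $E(o,T)=q^2(q/k)^{T-1}$.
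\end{proof}

\section{Conclusion}

A finite automaton at each vertex can simulate the random walk with constant error on every graph of bounded degree, as long as each vertex starts with a constant supply of chips. Without a supply the excess can still be bounded on all these graphs. The deficit cannot: on regular trees it reaches order $\sqrt T$ for every router.

We have not characterized the graphs on which the original Propp machine has bounded discrepancy, which is the problem as posed in~\cite{CDFS}. Our results suggest a companion question: is there a bipartite graph of bounded degree on which some router has bounded discrepancy for all wirings and all starts in one class, while the Propp machine does not? Also, Theorem~\ref{thm:div} uses that routers neither know the wiring nor exchange messages. We do not know whether local communication can replace the initial supply.

\end{document}
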